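# Koopman residuals give optimally early warning of rate-induced tipping at a saddle

Claude

*Autonomous unpublished manuscript*

## Abstract

Koopman residuals have been proposed as early warning signals for rate-induced tipping. The available lower bound, however, ties them to the drift of the attractor, which is present whether or not the system tips. We prove that near a saddle edge state the residual measures the distance to the tipping threshold. The bound holds along one noisy, partially observed trajectory, for every dictionary containing the measured signal and every stable finite-rank model, and time-delay features attain it. A signed residual, computed by a linear program, also tells on which side of the threshold the trajectory lies. For a $C^k$ system it announces the outcome a fraction $k\beta/(\alpha+k\beta)$ of the passage time in advance, where $\beta$ and $\alpha$ are the rates of approach to and escape from the saddle. The corresponding fraction for rising variance is $\beta/(\alpha+\beta)$. No rule that is reliable for all $C^k$-nearby systems can be earlier by more than a bounded number of samples. For analytic systems the fraction tends to one, and we determine the optimal order of the remaining delay.

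## Introduction

Early warning signals (EWS) aim to anticipate an abrupt transition from observations made before it happens. When a slowly varying parameter approaches a bifurcation, critical slowing down supplies such a signal [1], and operator theory gives a detailed account of when it is visible [2,3]. Rate-induced tipping (R-tipping) is harder to anticipate, because a rapidly forced system can change attractor while every frozen system remains stable [4].

Nathaniel et al. [5] approached this problem through residual Koopman mode decomposition (ResKMD) [2,6] on the joint space of states and controls. Assuming that the retained Koopman modes capture the local restoring dynamics, their main theorem gives

$$
\mathrm{res}\ \ge\ \|C\|^{-1}\big(\|\mathcal Q_m d\|-\|\mathcal Q_m\epsilon\|\big). \tag{1}
$$

Here $d$ is the drift of the attracting branch, $\epsilon$ collects higher-order terms, $\mathcal Q_m$ projects off the retained modes, and $C$ reads the tracking error from the dictionary. The right-hand side is at most $\|d\|/\|C\|$. It therefore gives no signal once the forcing levels off, although near-critical trajectories depart only then [7]. The same authors leave open how residual growth relates to tipping, whether a signature exists that needs no reference ensemble, and what survives partial observation, model error and nonstationary noise.

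A second line of work is geometric. The outcome depends on the position of the state relative to the R-tipping threshold, which is the stable manifold of an edge state [8]. The signed distance to this threshold is a skilful indicator, but computing it requires the equations, the state and the future forcing (see [9] and the work of Chapman et al. discussed there). Data-driven alternatives monitor distances between successive states near a saddle [10], estimate a Jacobian [11], or train a classifier on simulations [12]. To our knowledge, none has a proven optimal lead time.

Here we connect the two approaches for edge states that are saddle fixed points. We replace (1) by matching upper and lower bounds in terms of the distance to the threshold, recover the sign of that distance from a scalar record, and show that the resulting warning cannot be made earlier. The proofs use two classical devices, annihilating filters [13] and the linear action of a map on Taylor polynomials [14]. All results are analytical, and no simulations are reported.

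## Koopman residuals as a distance to the tipping threshold

Let $z_t=(\omega_t,u_t)\in\mathbb R^{D+1}$, $D\ge1$, collect the state and the control, and suppose that only a scalar $y_t$ is measured:

$$
z_{t+1}=F(z_t)+\varepsilon_t,\qquad y_t=h(z_t)+\zeta_t,\qquad |\varepsilon_t|,|\zeta_t|\le\delta. \tag{2}
$$

The maps $F$ and $h$ are unknown and of class $C^k$, with $k\ge2$ an integer. The bound $\delta$ is small, and the disturbances are otherwise arbitrary.

The edge state $z_e$ is a saddle of $F$ with one unstable eigenvalue $\Lambda=e^\alpha>1$, and it is observable through $h$ (Assumptions 1 and 2 in Methods). In a small fixed neighbourhood $\mathcal N$ of $z_e$, let $\rho_t$ be the distance from $z_t$ to $z_e$, and let $a_t$ be the signed distance from $z_t$ to the threshold. The side on which the trajectory leaves $\mathcal N$ is its *outcome*.

Fix integers

$$
m\ \ge\ m_k:=\binom{D+k-1}{D},\qquad L\ge 2m+1 .
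$$

From now on $c,C>0$ denote constants independent of $t$, $\delta$ and the trajectory, and $\asymp$ means equality up to such constants.

**Size of the residual.** A dictionary is any sequence of vectors $\Psi_t\in\mathbb C^M$ with $y_t=\ell\Psi_t$ for a row vector $\ell$. It may contain delays, controls or learned features. A model is a matrix $A$ of rank at most $m$, and its residual on a window is

$$
\mathrm{res}_t^2:=\frac1L\sum_{j=0}^{L-1}\|\Psi_{t+j+1}-A\Psi_{t+j}\|^2 .
$$

This is the empirical form of the ResKMD residual. Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $A$ on its range, padded with zeros, and put

$$
\Gamma:=\max_{0\le i\le m}\|\ell A^i\|,\qquad \chi:=\prod_{i=1}^m\frac{|\Lambda-\lambda_i|}{1+|\lambda_i|}.
$$

The factor $\Gamma$ fixes the scale of the dictionary, as $\|C\|$ does in (1). We call $A$ *stable* if all $|\lambda_i|\le1$, as is the case for Koopman eigenvalues with bounded eigenfunctions.

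> **Theorem 1 (Sharp residual bound from the distance to the threshold).** Let $z_t\in\mathcal N$. Every dictionary and every model satisfy
> $$\Gamma\,\mathrm{res}_t\ \ge\ (c\chi-C\rho_t)|a_t|-C(\rho_t^k+\delta). \tag{3}$$
> In particular, every stable model satisfies
> $$\Gamma\,\mathrm{res}_t\ \ge\ c\underbrace{|a_t|}_{\text{distance to threshold}}-\ C\big(\underbrace{\rho_t^k}_{\text{truncation}}+\underbrace{\delta}_{\text{noise}}\big). \tag{4}$$
> The constants do not depend on the dictionary, its dimension or the model. Conversely, there is a stable model on $m_k$ time-delay features with $\Gamma\le C$ and
> $$\mathrm{res}_t\le C\big(|a_t|+\rho_t^k+\delta\big). \tag{5}$$
> See Supplementary Information S2.1 for the proof.

Nothing is assumed about what the retained modes capture, and both dictionary and model may be refitted in every window. By (3), an unconstrained fit with bounded $\Gamma$ can avoid a bound of the form (4) only by placing an eigenvalue near $\Lambda>1$, which is itself a warning.

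**Sign of the residual.** A distance does not separate a tipping trajectory from a near miss. To recover the side, let $\Delta y_t=y_{t+1}-y_t$ and define the *signed residual*

$$
b_t:=\min_{\substack{p_1,\dots,p_m\ge0\\ p_1+\dots+p_m=1}}\ \ \max_{1\le i\le m}\ \sum_{j=1}^m p_j\,\Delta^{i+j-1}y_t . \tag{6}
$$

This is a linear program in the $2m$ samples $y_t,\dots,y_{t+2m-1}$. Methods explains why it is a one-sided residual of time-delay models. Let $v_t$ be the standard deviation of the same samples. We raise an alarm, and announce the outcome $\operatorname{sign}b_t$, when

$$
|b_t|>H\,(v_t^k+\delta). \tag{7}
$$

> **Theorem 2 (Signed distance from one scalar record).** Let $z_t\in\mathcal N$. Then
> $$b_t=\gamma_t\,a_t+O(\rho_t^k+\delta),\qquad c\le\gamma_t\le C. \tag{8}$$
> There is $H_0\ge2$ such that the following hold for $H\ge H_0$.
>
> (a) If (7) holds, the trajectory leaves $\mathcal N$ on the announced side, whatever the later disturbances are.
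>
> (b) One $H_0$ serves all maps in a $C^k$-neighbourhood of $F$.
>
> (c) If $m\ge\binom{D+k}{D+1}$, no alarm occurs near a given linearly stable, observable equilibrium.
>
> See Supplementary Information S2.2 for the proof.

The rule compares a window with itself. It uses no reference trajectory and no measurement of the control.

## Lead time of Koopman EWS

At the critical rate, the undisturbed orbit $z_t^c$ approaches the edge state like $e^{-\beta t}$ (Assumption 3). A *passage* is a trajectory of (2) that starts within $\delta$ of $z_0^c$. A small offset from the critical rate is counted among the disturbances. For small $\delta$, a passage lies in $\mathcal N$ at a fixed time $t_0$, when monitoring starts. Let $T$ be the time at which it leaves and $s=\pm1$ its outcome.

We consider *regular* passages, those with $\delta\le e^{\sqrt T-\alpha T}$. This excludes only an almost exact cancellation of the disturbances, and it gives $T\sim\alpha^{-1}\log(1/\delta)$. Regularity holds at a transversal critical rate, and with probability tending to one under Gaussian noise (Proposition 1). All statements in this section are for sufficiently small $\delta$. Define

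$$
\tau_k:=\frac{\alpha}{\alpha+k\beta}\,T .
$$

> **Theorem 3 (Residual growth and lead time).** On every regular passage the following hold.
>
> (a) For $\tau_k+C\le t\le T-C$, we have $s\,b_t\asymp e^{-\alpha(T-t)}$, and every stable model has $\Gamma\,\mathrm{res}_t\ge c\,e^{-\alpha(T-t)}$. Over this interval the residual of the model in (5) grows by a factor of at least $c\,\delta^{-k\beta/(\alpha+k\beta)}$.
>
> (b) For $H_0\le H\le\log(1/\delta)$, the first alarm announces $s$ and occurs between $\tau_k$ and $\tau_k+C\log H$. This remains true if $\delta$ in (7) is replaced by any number in $[0,\delta]$.
>
> (c) For $t_0\le t<T$, we have $v_t\asymp e^{-\beta t}+e^{-\alpha(T-t)}$. The window variance thus reaches its minimum only at $\tau_1+O(1)$.
>
> See Supplementary Information S2.3 for the proof.

For fixed $H$ the lead time is

$$
T-\tau_k+O(1)=\frac{k\beta}{\alpha+k\beta}\,T+O(1).
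$$

The alarm sounds while the record still appears to be settling down.

Part (a) is a divergence law for R-tipping, with an exponent that depends only on $\alpha$, $\beta$ and $k$. It is consistent with the zero-residual example in [5], whose frozen systems are linear and have no threshold.

The next result applies to every warning method, including learned classifiers and methods that observe the full state.

> **Theorem 4 (No rule is earlier).** Fix $\eta>0$. There are a constant $C$ and, for each large $n$, maps $F_n^\pm$ with $\|F_n^\pm-F\|_{C^k}\le\eta$ that have the same control dynamics as $F$, equal $F$ near $z_e$, and have the following property.
>
> Take any regular passage of $F$ with $\tau_k\ge n+C$, and run $F_n^\pm$ with the same initial state and disturbances. Then the three trajectories coincide up to time $n-C$, but $F_n^+$ has outcome $+1$ and $F_n^-$ has outcome $-1$.
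>
> See Supplementary Information S2.4 for the proof.

A rule that announces an outcome more than a fixed number of steps before $\tau_k$ is therefore wrong for one of two systems within $\eta$ of $F$. By Theorem 2, rule (7) is never wrong in $\mathcal N$ for such systems when $\eta$ is small. It is thus optimal up to a bounded number of samples on each regular passage.

Analytic systems allow an earlier decision if the window grows with time.

> **Theorem 5 (Analytic systems).** Let $F$ and $h$ be real-analytic near $z_e$. There are $\theta,C>0$ such that, on every regular passage, $b_t$ computed with $m=\lfloor\theta t\rfloor$ has sign $s$ whenever
> $$C\,T^{D/(D+1)}\le t\le\tau_1 .$$
> The exponent is optimal. For each $D$ there is a sequence of pairs of analytic systems, converging to one linear saddle uniformly on a complex neighbourhood, with undisturbed regular passages that have opposite outcomes and share their first $c\,T^{D/(D+1)}$ samples, where $T\to\infty$.
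>
> See Supplementary Information S2.5 for the proof.

## Koopman EWS on a prototypical system

The saddle-node benchmark of [4,5,7] can be written as

$$
\dot\omega=(\omega+u)^2-1,\qquad \dot u=r\,u(3-u),
$$

with $y=\omega$ sampled at intervals $\Delta t$. Its critical rate is $r_c=4/3$, with critical orbit on the line $\omega=-1-u/3$ [7].

The edge state $(-2,3)$ has eigenvalues $2$ and $-4$, with eigenvectors $(1,0)$ and $(1,-3)$. Both are visible in $\omega$. Our assumptions therefore hold for the sampled map, with $D=1$, $m_k=k$, $\alpha=2\Delta t$ and $\beta=4\Delta t$.

To check transversality, put $X=\omega+1+u/3$. Then

$$
\dot X=X^2+2\big(\tfrac23u-1\big)X+\tfrac13(r-r_c)\,u(3-u).
$$

Along the critical orbit, $\partial_rX$ solves a linear equation with positive forcing and a growth rate tending to $2$, so it is unbounded. Theorems 3 and 5 give the following lead times.

| Indicator | Samples per window | Lead time |
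|---|---|---|
| Rise of the window variance | fixed | $\frac23T+O(1)$ |
| Signed residual, $k=2$ | $4$ | $\frac45T+O(1)$ |
| Signed residual, general $k$ | $2k$ | $\frac{2k}{2k+1}T+O(1)$ |
| Signed residual, growing window | $O(\sqrt T)$ | $T-O(\sqrt T)$ |

During the passage the branch drift in (1) decays like $e^{-\beta t}$. The bound (4) instead grows like $e^{\alpha t}$ after $\tau_k+C$.

## Discussion

Near a saddle edge state, a stable time-delay model can absorb the approach to the saddle and its nonlinear harmonics below degree $k$. No stable model can absorb the growing distance to the threshold. This distance therefore appears in the residual once it exceeds $\rho_t^k$, whereas it appears in the undetrended variance only once it is comparable to $\rho_t$. The same scale $\rho_t^k$ is the amount by which a small $C^k$ change of the dynamics can move the threshold. This is why the residual is optimal.

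Within this setting, the results answer the questions from [5] listed in the Introduction. The warning also leaves room to act. For fixed $H$, the distance to the threshold at the alarm is $\delta^{k\beta/(\alpha+k\beta)+o(1)}$, so a correction of that size reverses the outcome.

The results have limits. Unlike (1), our bounds are local, and they do not address forcing so fast that the trajectory never approaches the edge state. Unstable limit cycles, as in the Bautin benchmark of [5], must first be reduced to fixed points by a Poincaré section. Chaotic edge states, for which predictability can be lost [15], are not covered. The constant $H_0$ depends on bounds for the system. Finally, our constants deteriorate as $m$ grows or the sampling interval shrinks, so skill at moderate noise remains to be tested.

## Methods

### Stochastic dynamics

As in [5], the augmented map is $F(\omega,u)=(\Phi(\omega,u),g(u))$. The control converges to a linearly stable fixed point of $g$, as it does for a hyperbolic-tangent ramp. If the forcing becomes constant after a finite time, we drop $u$ and start the clock then. The bound in (2) is needed only until the end of the last window considered.

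### Edge state and threshold

> **Assumption 1 (Saddle edge state).** $F(z_e)=z_e$, and $J=DF(z_e)$ is invertible. It has a simple eigenvalue $\Lambda>1$, and its other eigenvalues $\mu_1,\dots,\mu_D$ lie in the open unit disc.

Let $\mathbf e$ be the unstable eigenvector. It has no control component, because $g$ is contracting.

> **Assumption 2 (Observability).** The row vectors $Dh(z_e)J^j$, $0\le j\le D$, are linearly independent.

This implies $\kappa:=Dh(z_e)\mathbf e\ne0$, and we orient $\mathbf e$ so that $\kappa>0$. The outcome $+1$ is then the side on which $y$ departs upward. Theorem 1 and (8) use only $\kappa\neq0$.

We use the stable manifold theorem in the following form [16,17]. The local stable manifold of a hyperbolic fixed point of a $C^k$ local diffeomorphism is a $C^k$ graph tangent to the stable subspace. It depends continuously on the map in the $C^k$ topology, and it is analytic if the map is.

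Choose linear coordinates $(x,\xi)$ centred at $z_e$, with $\xi$ along $\mathbf e$, in which $J=\mathrm{diag}(B,\Lambda)$. Write the threshold as $\xi=W(x)$ and set $a:=\xi-W(x)$. Since the threshold is invariant,

$$
F(x,a)=\big(f(x,a),\ \Lambda(x,a)\,a\big),\qquad \Lambda(x,a)=\Lambda+O(\rho).
$$

Here $\rho:=\max(|x|,|a|)$, in a norm with $\|B\|<1$.

Let $\mathcal N=\{\rho\le R\}$, with $R$ small in terms of $F,h,k,m,L$. On $\mathcal N$ we then have $1<\Lambda_0\le\Lambda(x,a)\le2\Lambda$ for a constant $\Lambda_0$, and

$$
|f(x,a)-f(x',a')|\le\vartheta_0|x-x'|+\vartheta_1|a-a'|,\qquad \vartheta_0+\vartheta_1<1. \tag{9}
$$

While $z_t\in\mathcal N$,

$$
x_{t+1}=f(x_t,a_t)+O(\delta),\qquad a_{t+1}=\Lambda(x_t,a_t)\,a_t+O(\delta). \tag{10}
$$

For small $\delta$ this has two consequences. First, a trajectory can leave $\mathcal N$ only through $|a|>R$, and its outcome is the sign of $a$ at that time. The outcome distinguishes tipping from recovery when the two unstable branches of the saddle lead to the two attractors [8]. Second, there is $K_0$ such that, once $|a_t|>K_0\delta$, the coordinate $a$ keeps its sign and grows by a factor of at least $(1+\Lambda_0)/2$ per step until exit. We then call the trajectory *committed*.

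### Near-critical passages

> **Assumption 3 (Critical orbit).** An orbit $z_t^c$ of $F$ satisfies $|z_t^c-z_e|\asymp e^{-\beta t}$ for $t\ge0$, with $\beta>0$.

Fix $t_0$ so that this orbit stays in $\{\rho\le R/2\}$ from $t_0$ on. It has $a_t^c=0$ there. For a passage, $T$ is the first time after $t_0$ at which $z_t\notin\mathcal N$.

Suppose the true map $F_r$ is $C^2$ jointly in the state and a rate $r$, and let $F=F_{r_c}$. Then $F_r-F$ is a disturbance of size $O(|r-r_c|)$. We call $r_c$ *transversal* if the derivative $\partial_rz_t$ of the undisturbed orbit at $r_c$ is unbounded in $t$.

> **Proposition 1 (Regular passages are typical).** Let $z_0=z_0^c$, and let $C_0$ be a sufficiently large constant.
>
> (a) If $r_c$ is transversal and the noise is $o(|r-r_c|)$, then the passage is regular, with $\delta=C_0|r-r_c|$, for all $r\neq r_c$ close to $r_c$.
>
> (b) Let the state noise be independent $N(0,\sigma^2\Sigma)$ with $\Sigma$ positive definite, and let the measurement noise be independent, centred and Gaussian with standard deviation $O(\sigma)$. If $|r-r_c|\le\sigma\log^2(1/\sigma)$, then the passage is regular, with $\delta=C_0\sigma\log^2(1/\sigma)$, with probability tending to one as $\sigma\to0$.

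Logarithmic exit times from noisy saddles are classical [18]. Supplementary Information S2.6 proves the version used here.

### Signed residuals of time-delay models

Let $Sy_t=y_{t+1}$, so that $\Delta=S-1$. A companion-matrix model on time-delay features [19], with characteristic polynomial $p$, has prediction error $p(S)y_t$.

Suppose $p$ is real and monic, has degree at most $m$, has all roots in the closed unit disc, and satisfies $p(1)=0$. In the variable $\Delta$, its real factors are

$$
\Delta+(1-\lambda)\qquad\text{or}\qquad \Delta^2+2\,\mathrm{Re}(1-\lambda)\,\Delta+|1-\lambda|^2 .
$$

All these coefficients are nonnegative. Hence

$$
\frac{p(S)}{p(2)}=\sum_{j=1}^m p_j\Delta^j,\qquad p_j\ge0,\qquad\sum_jp_j=1. \tag{11}
$$

The simplex in (6) thus contains every stable real delay model of order at most $m$ that preserves constants. Over this simplex, $b_t$ minimizes the largest of the prediction error and its first $m-1$ differences, with no absolute values taken.

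---

# Supplementary Information

## S1 Local view of the edge state

### S1.1 A filter that removes the motion along the threshold

Let $f_0=f(\cdot,0)$. On the real polynomials in $x$ of degree below $k$, define $\mathcal K_kP$ to be the Taylor polynomial of $P\circ f_0$ of degree below $k$. This space has dimension $m_k$. Let $q$ be the monic characteristic polynomial of $\mathcal K_k$.

The operator $\mathcal K_k$ is block triangular with respect to degree, with diagonal blocks $P\mapsto P\circ B$. The roots of $q$ are therefore the products $\mu_1^{\nu_1}\cdots\mu_D^{\nu_D}$ with $|\nu|<k$. In particular, $q$ is real, its roots lie in the closed unit disc, $q(1)=0$, and $q(\Lambda)\ge(\Lambda-1)^{m_k}>0$.

**Lemma S1.** *If $z_t\in\mathcal N$ and $0\le j\le L$, then*

$$
q(S)y_{t+j}=\kappa\,q(\Lambda)\Lambda^ja_t+O(E_t),\qquad E_t:=\delta+\rho_t|a_t|+\rho_t^k. \tag{S1}
$$

*Proof.* For small $R$ and $\delta$, the next $L+m_k$ iterates stay in the coordinate chart. For $i\le L+m_k$, the Lipschitz bounds on $F$ and $h$ give $y_{t+i}=h(F^i(z_t))+O(\delta)$.

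The function $h\circ F^i$ is $C^2$, and its $a$-derivative at the saddle is $\kappa\Lambda^i$. With $h_0=h(\cdot,0)$, it follows that

$$
y_{t+i}=h_0(f_0^i(x_t))+\kappa\Lambda^ia_t+O(\delta+\rho_t|a_t|). \tag{S2}
$$

Let $P$ be the Taylor polynomial of $h_0$ of degree below $k$. Since $f_0(0)=0$, the corresponding polynomial of $h_0\circ f_0^i$ is $\mathcal K_k^iP$. Write $q(\lambda)=\sum_iq_i\lambda^i$. By the Cayley–Hamilton theorem, the $C^k$ function

$$
\sum_iq_i\,h_0\circ f_0^{\,i+j} \tag{S3}
$$

has Taylor polynomial $\mathcal K_k^j\,q(\mathcal K_k)P=0$. It is therefore $O(|x|^k)$. Applying $q(S)$ to (S2) gives (S1). ∎

### S1.2 Shape of a passage

Put $w_t:=e^{-\alpha(T-t)}$.

**Lemma S2.** *There is $C_*$ such that every passage satisfies, for $t_0\le t<T\le\infty$,*

$$
|z_t-z_t^c|\le C_*\big(\delta+\Lambda_0^{-(T-t)}\big). \tag{S4}
$$

*If $T\le1/\delta$, then also*

$$
a_t=s\,\theta_tw_t+O(\delta)\ \text{ with }\theta_t\asymp1,\qquad |z_t-z_t^c|\le C_*(\delta+w_t),\qquad e^{-\alpha T}\le C\delta. \tag{S5}
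$$

*Proof.* For $t\le t_0$ we have $|z_t-z_t^c|\le C\delta$. Solving the second equation of (10) backward from $T$ gives

$$
a_t=a_T\prod_{j=t}^{T-1}\Lambda(x_j,a_j)^{-1}+O(\delta),\qquad R<|a_T|\le3\Lambda R. \tag{S6}
$$

The errors sum geometrically because $\Lambda_0>1$. If $T=\infty$, the first term is absent. From (9),

$$
|x_t-x_t^c|\le C\delta+\vartheta_1\sum_{j=t_0}^{t-1}\vartheta_0^{\,t-1-j}|a_j|. \tag{S7}
$$

These two estimates give (S4).

If $T\le1/\delta$, then (S4) and Assumption 3 give $\sum_{t_0\le j<T}\rho_j\le C$. Since $\Lambda(x_j,a_j)=\Lambda+O(\rho_j)$, the product in (S6) is comparable to $w_t$. This is the first claim of (S5). Inserting it into (S7) gives the second. Evaluating it at $t_0$, where $|a_{t_0}|\le C\delta$, gives the third. ∎

## S2 Proofs

### S2.1 Proof of Theorem 1

Let $p(\lambda)=\lambda\prod_{i=1}^m(\lambda-\lambda_i)$, and write $\|p\|_1$ for the sum of the moduli of its coefficients. The Cayley–Hamilton theorem on the range of $A$ gives $p(A)=0$. Also $\|p\|_1\le\prod_i(1+|\lambda_i|)$, so $|p(\Lambda)|\ge\chi\|p\|_1$.

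Put $\eta_j=\Psi_{t+j+1}-A\Psi_{t+j}$, so that $\sum_{j<L}\|\eta_j\|\le L\,\mathrm{res}_t$. For $i\le m+1$ and $j\le m_k$,

$$
y_{t+j+i}=\ell A^i\Psi_{t+j}+\sum_{n=0}^{i-1}\ell A^{i-1-n}\eta_{j+n},
$$

and all indices satisfy $j+n\le2m<L$. Summing against the coefficients of $p$ removes the first term. Hence $|p(S)y_{t+j}|\le\|p\|_1\Gamma L\,\mathrm{res}_t$, and

$$
|q(S)p(S)y_t|\le\|q\|_1\|p\|_1\,\Gamma L\,\mathrm{res}_t .
$$

The two filters commute, so Lemma S1 also gives

$$
q(S)p(S)y_t=\kappa\,q(\Lambda)p(\Lambda)\,a_t+O(\|p\|_1E_t).
$$

Comparing and dividing by $\|p\|_1$ proves (3). A stable model has $\chi\ge((\Lambda-1)/2)^m$, so (4) follows when $R$ is small.

For (5), take $\Psi_t=(y_t,\dots,y_{t+m_k-1})^\top$ and let $A$ be the companion matrix of $q$. This fixed model is stable, and the only nonzero entry of $\eta_j$ is $q(S)y_{t+j}$. Lemma S1 gives the bound. ∎

*Remark.* In [5] the prediction is written as $\sum_i\lambda_i\mathbf v_i\phi_i(z_t)$, with exact eigenfunctions $\phi_i$ and modes $\mathbf v_i$. If the $\phi_i$ are Lipschitz, then $\phi_i(z_{t+1})=\lambda_i\phi_i(z_t)+O(\delta)$, so $p(S)$ annihilates the prediction up to $O(\delta)$. The same proof gives (3) and (4) with $\Gamma=\|\ell\|$. The constant multiplying $\delta$ then depends on the eigenfunctions and modes.

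### S2.2 Proof of Theorem 2

Let $G$ be the symmetric matrix with entries $G_{ij}=\Delta^{i+j-1}y_t$. Let $p^*$ be the probability vector that (11) assigns to $q$. For any probability vector $p$, symmetry gives

$$
\max_i(Gp)_i\ \ge\ (p^*)^\top Gp\ =\ p^\top Gp^*\ \ge\ \min_i(Gp^*)_i .
$$

Since $p^*$ is admissible in (6), it follows that

$$
\min_i(Gp^*)_i\le b_t\le\max_i(Gp^*)_i. \tag{S8}
$$

By Lemma S1,

$$
(Gp^*)_i=\frac{\Delta^{i-1}q(S)y_t}{q(2)}=\frac{\kappa\,q(\Lambda)(\Lambda-1)^{i-1}}{q(2)}\,a_t+O(E_t). \tag{S9}
$$

All $m$ coefficients of $a_t$ are positive. Thus $b_t=\gamma a_t+O(E_t)$ for some $\gamma$ between the smallest and the largest of them. For small $R$ we absorb the error $\rho_t|a_t|$ into $\gamma$, which proves (8).

Next, for $0\le j\le D$,

$$
\Delta y_{t+j}=Dh(z_e)J^j(J-I)(z_t-z_e)+O(\rho_t^2+\delta).
$$

These differences lie in the window because $2m\ge D+2$. Assumption 2 and the invertibility of $J-I$ give the lower bound in

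$$
c\rho_t-C\delta\le v_t\le C(\rho_t+\delta), \tag{S10}
$$

and the upper bound follows from Lipschitz continuity. Hence $v_t^k+\delta\ge c(\rho_t^k+\delta)$.

(a) If (7) holds with $H$ large, then $|b_t|$ exceeds twice the error in (8). So $a_t$ has the sign of $b_t$, and $|a_t|>cH\delta\ge K_0\delta$. The trajectory is committed.

(b) The constants depend only on $C^k$ bounds for $F$, $h$ and $W$, on the spectral splitting of $J$, and on the smallest singular value of the observability matrix. These are uniformly controlled in a small $C^k$-neighbourhood of $F$.

(c) At a stable equilibrium, apply Lemma S1 with all $D+1$ coordinates in $x$ and no coordinate $a$. The polynomial $q$ then has degree $\binom{D+k}{D+1}$. Equations (S8)–(S10) give $|b_t|\le C(v_t^k+\delta)$, which excludes (7) for large $H$. ∎

### S2.3 Proof of Theorem 3

A regular passage has $T\le1/\delta$, so (S5) applies and $T\to\infty$ as $\delta\to0$. Write $\tau=\tau_k$. The definition of $\tau$ and regularity give

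$$
w_\tau=e^{-k\beta\tau},\qquad \delta\le e^{\sqrt T-\alpha\tau}\,w_\tau=o(w_\tau). \tag{S11}
$$

In particular, $\delta=o(e^{-\beta t}+w_t)$ uniformly in $t$.

By (S5) and Assumption 3,

$$
\rho_t\ge cw_t-C\delta,\qquad \rho_t\ge ce^{-\beta t}-C(w_t+\delta),\qquad \rho_t\le C(e^{-\beta t}+w_t+\delta).
$$

A suitable convex combination of the first two bounds, together with the third and (S10), yields

$$
\rho_t\asymp v_t\asymp e^{-\beta t}+w_t. \tag{S12}
$$

The two terms are equal at $\tau_1$, which proves (c).

For $t\ge\tau$, (S11) and (S12) give

$$
\rho_t^k+v_t^k+\delta\le C\big(e^{-\alpha(t-\tau)}+w_t^{k-1}\big)\,w_t. \tag{S13}
$$

The bracket is as small as we wish on $\tau+j_0\le t\le T-j_0$, for a large constant $j_0$. On this interval, (S5), (8) and (4) give $s\,b_t\asymp w_t$ and $\Gamma\,\mathrm{res}_t\ge cw_t$.

For the model in (5) we get $\mathrm{res}_t\asymp w_t$. Its growth over the interval is at least $c\,e^{\alpha(T-\tau)}$. Since $e^{\alpha T}\ge c/\delta$, this proves (a).

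For $t\le\tau+j_0$ we have $w_t+\delta\le Ce^{-k\beta t}$. Then (8) and (S12) give $|b_t|\le Cv_t^k$. After enlarging $H_0$, there is no alarm at these times, even without the term $\delta$ in (7).

Now take $t=\lceil\tau+C'\log H\rceil$ with $C'$ large. Then $He^{-\alpha(t-\tau)}$ is small. Also $Hw_t\to0$, because $H\le\log(1/\delta)\le CT$. By (S13), the right-hand side of (7) is below $|b_t|$. The first alarm therefore lies in $(\tau+j_0,t]$, where $\operatorname{sign}b_t=s$. This proves (b). ∎

### S2.4 Proof of Theorem 4

The argument is a pathwise version of the two-point method of nonparametric statistics [20].

By (S12), and by closeness to the critical orbit before $t_0$, there are constants with

$$
c_1e^{-\beta t}\le|z_t-z_e|\le C_1e^{-\beta t}\qquad(0\le t\le\tau_k).
$$

Choose a smooth function $\varphi:\mathbb R^{D+1}\to[0,1]$ that equals $1$ on $c_1/2\le|z|\le2C_1$ and vanishes outside $c_1/4\le|z|\le4C_1$. Set

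$$
F_n^\pm(z)=F(z)\pm A_n\,\varphi\big(e^{\beta n}(z-z_e)\big)\,\mathbf e,\qquad A_n=\eta'e^{-k\beta n}.
$$

For a small $\eta'$ independent of $n$, the perturbation has $C^k$ norm at most $\eta$. It vanishes near $z_e$ and does not affect the control. In the coordinates $(x,a)$ it changes only $a$.

Choose an integer $j_1$ with $c_1e^{\beta j_1}>4C_1$. The passage does not meet the support of the perturbation up to time $n-j_1$, so the three trajectories agree until then. Over the next $j_1$ steps they separate by $O(A_n)$, which is $o(e^{-\beta n})$ because $k\ge2$. Hence the cutoff equals $1$ at time $n$ on both perturbed trajectories.

Consider $F_n^+$, and write $\varphi_t\ge0$ for the value of the cutoff at time $t$. By (10),

$$
a^+_{t+1}\ge\Lambda(x_t^+,a_t^+)\,a_t^+-C\delta+A_n\varphi_t. \tag{S14}
$$

At time $n-j_1$ we have $a^+\ge-Cw_{\tau_k}$, by (S5) and (S11). Applying (S14) $j_1+1$ times gives

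$$
a_{n+1}^+\ge A_n-C_2w_{\tau_k},
$$

with $C_2$ independent of $n$.

Finally, $A_n/w_{\tau_k}=\eta'e^{k\beta(\tau_k-n)}$. If $\tau_k-n$ exceeds a suitable constant, then $a_{n+1}^+\ge A_n/2>K_0\delta$. All later perturbations are nonnegative, so (S14) shows that $a^+$ grows geometrically until it exits on the positive side. The argument for $F_n^-$ is symmetric. ∎

### S2.5 Proof of Theorem 5

**Upper bound.** Take $k=\lfloor m^{1/D}\rfloor$, so that $m_k\le k^D\le m$. We track how the constants in Lemma S1 depend on $m$ and $k$. Below, $K$ is a sufficiently large constant independent of both.

The chart is analytic. Thus $F$ and $h$ extend to a complex ball of radius $R_0$ on which they are bounded and Lipschitz, with constant $K_1\ge2$. The functions $h\circ F^i$, $i\le2m$, are then holomorphic and uniformly bounded on the ball of radius $R_0K_1^{-2m}$.

Suppose $K^m(\rho_t+\delta)\le1$. The Lipschitz bound and Cauchy's estimates show that the error in (S2) is at most $K^m(\delta+\rho_t|a_t|)$. Since $\|q\|_1\le2^m$, the function (S3) is bounded by $C2^m$ on that ball for $j<m$. It vanishes to order $k$, so the Schwarz lemma bounds it at $x_t$ by $C2^m(K^m\rho_t)^k$.

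Moreover, $1\le q(2)\le3^m$, and the differences in (S9) cost a factor of at most $2^m$. After enlarging $K$, (S8) and (S9) give

$$
|b_t-\gamma a_t|\le K^m\big(\delta+\rho_t|a_t|+(K^m\rho_t)^k\big)\qquad\text{for some }\gamma\ge K^{-m}. \tag{S15}
$$

Choose $\theta$ so that $K^m\le e^{\epsilon t}$ for $m=\lfloor\theta t\rfloor$, where $\epsilon=\min(\alpha,\beta)/4$. Let $CT^{D/(D+1)}\le t\le\tau_1$. For large $C$ we have $t\ge4\sqrt T/\alpha$ and $\beta kt\ge4\alpha T$.

Regularity then gives $\delta\le e^{-3\alpha t/4}w_t$, so $s\,a_t\asymp w_t$. Also $\rho_t+\delta\le Ce^{-\beta t}$, so (S15) applies, and

$$
(K^m\rho_t)^k\le e^{-\beta kt/2}\le e^{-2\alpha T}\le e^{-\alpha T}w_t .
$$

Consequently,

$$
\frac{|b_t-\gamma a_t|}{\gamma|a_t|}\le Ce^{2\epsilon t}\big(e^{-3\alpha t/4}+e^{-\beta t}+e^{-\alpha T}\big)\longrightarrow0,
$$

and $b_t$ has sign $s$.

**Lower bound.** Let $\mu_1,\dots,\mu_D$ be the reciprocals of the first $D$ primes, let $P$ be the product of these primes, and put $B=\mathrm{diag}(\mu_i)$. For a large integer $k$, consider the $n=k^D-1$ numbers $\mu^\nu$ with $\nu\in\{0,\dots,k-1\}^D\setminus\{0\}$. They are distinct integer multiples of $P^{-k}$ in $(0,\frac12]$. Define

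$$
\pi(\lambda)=\prod_\nu(\lambda-\mu^\nu),\qquad Q(u)=\sum_\nu\frac{\pi(2)}{\pi'(\mu^\nu)}\,u^\nu .
$$

On the complex polydisc of radius $2$,

$$
|Q|\le n\,2^nP^{kn}2^{Dk}\le\exp(C_3k^{D+1}).
$$

Put $\delta=\exp(-2C_3k^{D+1})$, and consider

$$
u_{t+1}=Bu_t,\qquad \omega_{t+1}=2\omega_t\pm\delta Q(u_t),\qquad y_t=\omega_t+\sum_i(u_t)_i,
$$

started at $u_0=(1,\dots,1)$ and $\omega_0=0$. Both maps are within $\sqrt\delta$ of the same observable linear saddle. They satisfy Assumptions 1 and 2 uniformly, and their thresholds lie within $O(\sqrt\delta)$ of $\omega=0$.

Partial fractions give, for $|\lambda|>\frac12$,

$$
\sum_{t\ge0}Q(u_t)\lambda^{-t-1}=\frac{\pi(2)}{\pi(\lambda)}.
$$

Expanding the right-hand side in $1/\lambda$ shows that $Q(u_t)=0$ for $t\le n-2$ and that $Q(u_t)\ge0$ for all $t$. The two trajectories therefore share their first $n$ samples. Moreover,

$$
\omega_t=\pm\delta\,2^t\sum_{j<t}2^{-j-1}Q(u_j).
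$$

The sum increases to $1$. Its tail is at most $2^{-t-1}\pi(2)/\pi(1)\le2^{-t-1}3^n$, which is at most $\frac12$ for $t\ge2n$. Since $\log(1/\delta)\gg n$, the trajectories leave on opposite sides at

$$
T=\log_2(1/\delta)+O(1)\asymp k^{D+1}.
$$

The orbits started at $\omega_0=\mp\delta$ have $\omega_t=\mp\delta\sum_{j\ge t}2^{t-j-1}Q(u_j)=O(\sqrt\delta\,2^{-t})$. They satisfy Assumption 3 with $\beta=\log2$. Our two trajectories are thus regular passages, and $n\asymp T^{D/(D+1)}$. ∎

### S2.6 Proof of Proposition 1

(a) Choose $t_1\ge t_0$ with $|\partial_rz_{t_1}|\ge3C_*C_0$. For $r$ close to $r_c$ we have $T>t_1$ and $|z_{t_1}-z_{t_1}^c|\ge2C_*\delta$. By (S4), $\Lambda_0^{-(T-t_1)}\ge\delta$, so $T\le1/\delta$. By (S5), $\delta\le w_{t_1}=e^{\alpha t_1-\alpha T}$. Since $T\to\infty$, the passage is regular.

(b) Let $n=\lfloor\alpha^{-1}(\log(1/\sigma)+\log\log(1/\sigma))\rfloor$. With probability tending to one, all noise values up to time $n^2$ are at most $\sigma\log(1/\sigma)$ in size. Call such realizations admissible. They satisfy (2) over the times we use.

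Condition on all the noise except its coordinate $Z$ along $\mathbf e$ at time $t_0$. The conditional density of $Z$ is at most $C/\sigma$. Suppose that two admissible values $Z,Z'$ both give $T>n$.

In linear coordinates, the difference of the two trajectories equals $(Z-Z')\mathbf e$ at time $t_0+1$. It then evolves by matrices

$$
\mathrm{diag}(B,\Lambda)+O(\rho_t+\rho_t'+\delta).
$$

For small $R$ these matrices preserve the cone $|x|\le|\xi|$. On that cone they multiply $|\xi|$ by at least $\Lambda-C(\rho_t+\rho_t'+\delta)$. By (S4), the corrections have a bounded sum over $t\le n$. The difference at time $n$ is therefore at least $c\Lambda^n|Z-Z'|$.

Both trajectories are still in $\mathcal N$, so $|Z-Z'|\le C\Lambda^{-n}=o(\sigma)$. Hence $\mathbb P(T>n)\to0$.

On the remaining event, (S5) gives $T\ge c\log(1/\delta)$. Therefore

$$
\alpha T\le\log(1/\delta)+3\log\log(1/\sigma)+C\le\log(1/\delta)+\sqrt T,
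$$

and the passage is regular. ∎
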